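# A SHORT PROOF OF YUKIE'S FORMULA FOR SHINTANI ZETA FUNCTIONS FOR GL(2)

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof, without Eisenstein series, of Yukie's formula for the zeta function of binary forms of degree $d\ge 4$ over a number field. For even $d$ the proof also widens the half plane in which the poles are determined.

**Table of contents.**

Introduction
§1 Definitions and notation
§2 Bounds for theta series
§3 The unstable distributions
§4 The contribution of the non-stable points
§5 The main theorem

## Introduction

Zeta functions of prehomogeneous vector spaces go back to Sato and Shintani [SS]. For binary cubic forms the poles were found by Shintani [S], and over number fields by Wright [W]. Binary forms of degree $d\ge4$ do not form a prehomogeneous vector space, but Yukie attached a zeta function to their $k$-stable points. He expressed it as the sum of an entire function, explicit polar terms, and a remainder which is holomorphic in a half plane [Y3, Theorem (6.12)]. For $d=4$, a secondary term in the related counting problem has since been found by Shankar and Taniguchi [ST].

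The difficulty is that the non-stable terms of the Poisson summation formula are not integrable one at a time. In [Y3] they are multiplied by a smoothed Eisenstein series, cut into strata, and expanded into four families of auxiliary theta series, each with its own estimates. The formula is then recovered as a residue.

We prove the same formula, Theorem (5.1), from two observations. First, each of the two non-stable sums is a sum over the cusps of one function $\theta$, and Poisson summation itself shows that the difference of the two functions $\theta$ is bounded. The difference can therefore be unfolded as it stands. Second, away from the cusp the whole of $\theta$ obeys a single lattice point bound, which gives the half plane $\operatorname{Re}(s)>[\frac d2]+1$ for every $d$. This is Yukie's half plane for odd $d$; for even $d$ he has $\operatorname{Re}(s)>\frac d2+2$. We use only Poisson summation, reduction theory for $\mathrm{GL}(2)$ and Tate's zeta function.

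Several ingredients have earlier sources. Kogiso [K] computed the residues for cubic forms without Eisenstein series, and we claim no novelty for the general idea of playing the two singular sums off against each other. Truncation is another substitute for Eisenstein series; see Levy [L] and, for twisted zeta functions of cubic forms, Lee and Takloo-Bighash [LT]. Evaluating cusp terms by analytic continuation is in the spirit of Zagier [Z]. Lemma (2.1) is standard (compare [Y2, §1.2] and [LT, §2]), and Proposition (2.3) is a summed form of part of [Y3, (2.2)]. The weight in Definition (1.5) is a reformulation of the fundamental domain in [Y1]. The use of a semi-invariant polynomial in Lemma (2.4) is suggested by the proof of [Y3, (2.4)]. We prove all that we need of these.

## §1 Definitions and notation

Our normalizations are those of [Y3]. Fix a number field $k$ and an integer $d\ge4$, and put
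$$m=[\tfrac d2]+1\ge3 .$$
For even $d$ we write $d=2d_1$. Anything involving $d_1$ is to be omitted when $d$ is odd. Constants implied by $\ll$ may depend on $k$, $d$, the test function and the exponents chosen, but on nothing else.

Let $\mathbb A$ be the adeles of $k$, $\mathbb A^1$ the ideles of absolute value one, and $\langle\ \rangle$ a non-trivial character of $\mathbb A/k$. The compact groups $\mathbb A/k$ and $\mathbb A^1/k^\times$ are given volume one. For $\lambda>0$, the idele $\underline\lambda$ has components $\lambda^{1/[k:\mathbb Q]}$ at the infinite places and $1$ elsewhere. Thus $|\underline\lambda|=\lambda$ and $\mathbb A^\times\cong\mathbb R_+\times\mathbb A^1$. On $\mathbb R_+$ we use $d^\times\lambda=d\lambda/\lambda$.

Let $V$ be the space of forms $x=\sum_{i=0}^dx_ie_i$, where $e_i=v_1^{d-i}v_2^i$. The group $G=\mathrm{GL}(1)\times\mathrm{GL}(2)$ acts by $((t,g_2)x)(v)=t\,x(vg_2)$. Let $T$ be the diagonal torus, $N$ the group of matrices $n(u)=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$, and $B=TN$. Let $G^0_{\mathbb A}$ be the subgroup of $G_{\mathbb A}$ where $|t|=|\det g_2|=1$, let $K$ be its standard maximal compact subgroup, and put $B^0_{\mathbb A}=B_{\mathbb A}\cap G^0_{\mathbb A}$. We always write $b\in B^0_{\mathbb A}$ as
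$$b=t^0n(u)=n(u_0)t^0,\qquad t^0=\bigl(t,\operatorname{diag}(\underline\mu t_1,\underline\mu^{-1}t_2)\bigr),\qquad t,t_1,t_2\in\mathbb A^1,\ \mu>0 .$$
Put $d^\times t^0=d^\times\mu\,d^\times t\,d^\times t_1\,d^\times t_2$ and
$$db=\mu^{-2}\,d^\times t^0\,du=d^\times t^0\,du_0 .$$
On $G^0_{\mathbb A}=KB^0_{\mathbb A}$ we use the Haar measure $dg=d\kappa\,db$, where $K$ has volume one. By reduction theory [G] there is an $\eta>0$ such that every coset $gG_k$ contains an element $\kappa b$ with $\kappa\in K$ and $\mu\ge\eta$. In particular $G^0_{\mathbb A}/G_k$ has finite volume, denoted by $\mathfrak V_2$.

We have $n(u)e_i=\sum_j\binom{d-i}{j}u^je_{i+j}$. So the matrix of $\underline\lambda b$ on $V_{\mathbb A}$ is lower triangular, with diagonal entries $\underline\lambda\chi_i(b)$, where
$$\chi_i(b)=\underline\mu^{d-2i}\,t\,t_1^{d-i}t_2^i,\qquad X_i:=|\underline\lambda\chi_i(b)|^{-1}=\lambda^{-1}\mu^{2i-d}.$$

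Let $\omega=(\omega_1,\omega_2)$ be a pair of characters of $\mathbb A^1/k^\times$, extended trivially to $\mathbb R_+$, and put $\omega(g)=\omega_1(t)\omega_2(\det g_2)$. For a character $\psi$, let $\delta(\psi)$ be $1$ if $\psi$ is trivial and $0$ if not. A form $x\in V_k$ is *$k$-stable* if it is not divisible by the $\lceil d/2\rceil$-th power of a non-zero linear form over $k$. Let $V_k^{\rm s}$ be the set of these forms. For a Schwartz–Bruhat function $\Phi$ on $V_{\mathbb A}$, put $\Phi_\lambda(x)=\Phi(\underline\lambda x)$.

**Definition (1.1)** *We set*
$$J(\Phi,\omega)=\int_{G^0_{\mathbb A}/G_k}\omega(g)\sum_{x\in V^{\rm s}_k}\Phi(gx)\,dg,\qquad Z(\Phi,\omega,s)=\int_0^\infty\lambda^sJ(\Phi_\lambda,\omega)\,d^\times\lambda ,$$
*and denote by $Z_+(\Phi,\omega,s)$ the part of the last integral over $\lambda\ge1$.*

Convergence is proved in (2.2). Replacing $\Phi(x)$ by $\int_K\omega(\kappa)\Phi(\kappa x)\,d\kappa$ does not change $Z$. As in [Y3], we therefore assume that
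$$\Phi(\kappa x)=\omega(\kappa)^{-1}\Phi(x)\qquad(\kappa\in K).\tag{1.2}$$

Put
$$[x,y]=\sum_i\binom di^{-1}x_iy_{d-i},\qquad \widehat\Phi(x)=\int_{V_{\mathbb A}}\Phi(y)\langle[x,y]\rangle\,dy,\qquad g^\iota=(t^{-1},\nu\,{}^tg_2^{-1}\nu),$$
where $\nu=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $[gx,g^\iota y]=[x,y]$ and $\omega(g^\iota)=\omega(g)^{-1}$. The involution $\iota$ preserves $G_k$, $B_k$, $K$, $B^0_{\mathbb A}$, the measures and the coordinate $\mu$. The pair $(\widehat\Phi,\omega^{-1})$ again satisfies (1.2), and $\widehat{\Phi_\lambda}=\lambda^{-(d+1)}(\widehat\Phi)_{1/\lambda}$. The Poisson summation formula reads
$$\sum_{x\in V_k}\Phi(gx)=\sum_{x\in V_k}\widehat\Phi(g^\iota x)\qquad(g\in G^0_{\mathbb A}).\tag{1.3}$$

For $y\in\mathbb A^n$ let $\|y\|=\prod_v\|y_v\|_v$ be the usual height. Here $\|\cdot\|_v$ is the Euclidean length at a real place, the square of the Hermitian length at a complex place, and the maximum norm at a finite place. A fixed homogeneous polynomial $P$ over $k$ of degree $j$ satisfies $|P(y)|\ll\|y\|^j$. For a non-zero linear form $\ell$ over $k$, let $\|g\ell\|$ be the height of the coefficient vector of $\ell(vg_2)$. It depends only on $Kg$ and on the line $k\ell$. With $\alpha(u)=\|(1,u)\|^{-1}\le1$, we have
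$$\|bv_2\|=\mu^{-1},\qquad\|bv_1\|=\mu\,\alpha(u_0)^{-1}.\tag{1.4}$$

Let $Y_i$ be the span of $e_i,\dots,e_d$, with $Y_{d+1}=0$, and put $Y^{\rm ss}_{ik}=Y_{ik}\setminus Y_{i+1,k}$. The space $W=Y_{\lceil d/2\rceil}$ has dimension $m$. For even $d$, call a form *split* if it equals $\xi\ell^{d_1}\ell'^{d_1}$ with $\xi\in k^\times$ and with $\ell,\ell'$ independent linear forms over $k$. Each split form in $W_k$ is $n\xi e_{d_1}$ for a unique pair $(n,\xi)\in N_k\times k^\times$.

**Definition (1.5)** *Let $x\in W_k\setminus\{0\}$. If $x$ is not split, put $w(g,x)=1$. If $x=\xi v_2^{d_1}\ell^{d_1}$ is split, put $w(g,x)=1,\frac12,0$ according as $\|gv_2\|$ is less than, equal to, or greater than $\|g\ell\|$. Set*
$$\theta(\Phi,g)=\sum_{x\in W_k\setminus\{0\}}w(g,x)\Phi(gx).$$

We have $w(\kappa g\gamma,x)=w(g,\gamma x)$ for $\kappa\in K$ and $\gamma\in B_k$, so $\theta$ is right $B_k$-invariant. By (1.4),
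$$w(b,\xi e_{d_1})=\begin{cases}1&\text{if }\mu^2>\alpha(u_0),\\0&\text{if }\mu^2<\alpha(u_0).\end{cases}\tag{1.6}$$
Applying this to $bn$ for $n\in N_k$, we see that $w(b,x)=1$ for all $x$ when $\mu>1$.

**Lemma (1.7)** *For $g\in G^0_{\mathbb A}$,*
$$\sum_{x\in V_k\setminus V_k^{\rm s}}\Phi(gx)=\Phi(0)+\sum_{\gamma\in G_k/B_k}\theta(\Phi,g\gamma).$$

*Proof.* The cosets $\gamma B_k$ correspond bijectively to the lines $k\gamma v_2$, and $\gamma W_k$ consists of the forms divisible by $(\gamma v_2)^{\lceil d/2\rceil}$. So a non-zero non-stable form $x$ lies in exactly one $\gamma W_k$, unless it is split. A split form lies in exactly two, and its two weights $w(g\gamma,\gamma^{-1}x)$ add up to $1$. $\square$

## §2 Bounds for theta series

We estimate $\theta$ separately for $\mu\ge1$ and for $\mu\le1$. Both bounds come from one counting lemma.

Call a function on $\mathbb A^n$ *rapidly decreasing* if it vanishes unless the finite part of $y$ lies in a fixed compact set, and is $O((1+|y_\infty|)^{-c})$ for every $c$. No smoothness is required. Any such $\Psi$ satisfies $|\Psi(y)|\le\prod_j\phi(y_j)$ with $\phi$ rapidly decreasing on $\mathbb A$: take for $\phi(z)$ the supremum of $|\Psi(y)|^{1/n}$ over all $y$ with some coordinate equal to $z$.

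**Lemma (2.1)** *Let $\Psi$ be rapidly decreasing on $\mathbb A^n$, and let $h$ be a lower triangular matrix over $\mathbb A$ whose diagonal entries $h_1,\dots,h_n$ are ideles. Let $X>0$. The following bounds are uniform in $h$ and $X$.*

(1) *If $|h_j|^{-1}\le X$ for $j\ge2$, then for every $c\ge1$,*
$$\sum_{x\in k^n,\ x_1\ne0}|\Psi(hx)|\ll|h_1|^{-c}(1+X)^{n-1}.$$

(2) *If $|h_j|^{-1}\le X$ for all $j$, then for every $c\ge n$,*
$$\sum_{x\in k^n\setminus\{0\}}|\Psi(hx)|\ll X^c .$$

*Proof.* For $\phi\ge0$ rapidly decreasing on $\mathbb A$ and $c\geq1$ we have, uniformly in $a\in\mathbb A^\times$ and $y\in\mathbb A$,
$$\sum_{\xi\in k}\phi(a\xi+y)\ll1+|a|^{-1},\qquad\sum_{\xi\in k^\times}\phi(a\xi)\ll|a|^{-c}.$$
Indeed, since $\mathbb A^1/k^\times$ is compact, we may enlarge $\phi$ and assume $a=\underline\lambda$. Then $\xi$ is confined to a coset of a fixed lattice in $k\otimes\mathbb R$, and in the second sum to the lattice itself. The dilate of this lattice by $\underline\lambda$ has $O(1+\lambda^{-1})$ points in any unit ball, and its non-zero points have length $\gg\lambda^{1/[k:\mathbb Q]}$. Both bounds now follow from the decay of $\phi$.

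For (1), majorize $\Psi$ by a product and sum over $x_n,x_{n-1},\dots,x_1$ in turn. For (2), group the $x$ by their first non-zero coordinate. Then (1) gives $X^{c'}(1+X)^{n-1}$ for any $c'\ge1$. Take $c'=c$ if $X\le1$, and $c'=c-n+1$ otherwise. $\square$

**Proposition (2.2)** *For $c\ge d^2$, $\mu\ge\min(\eta,1)$ and $\lambda>0$,*
$$\sum_{x\in V_k\setminus W_k}|\Phi_\lambda(bx)|\ll\lambda^{-c}(1+\lambda^{-d}).$$
*Consequently $Z(\Phi,\omega,s)$ converges absolutely for $\operatorname{Re}(s)\gg0$, and $Z_+(\Phi,\omega,s)$ is entire.*

*Proof.* The sum runs over the sets $Y^{\rm ss}_{ik}$ with $i<d/2$. For these $i$ we have $X_i\ll(\lambda\mu)^{-1}$, while $X_j\ll\lambda^{-1}\mu^d$ for all $j$. So (2.1)(1) gives the bound $(\lambda\mu)^{-c}(1+\lambda^{-1}\mu^d)^d$, which suffices.

The same argument applies to $\sup_{\kappa\in K}|\Phi(\kappa x)|$. Since $V^{\rm s}_k\subset V_k\setminus W_k$, reduction theory shows that the integrand of $J(\Phi_\lambda,\omega)$ is $O(\lambda^{-c}(1+\lambda^{-d}))$ on all of $G^0_{\mathbb A}/G_k$. $\square$

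For $d/2\le i\le d$, put
$$\Theta_i(\Phi,b)=\sum_{x\in Y^{\rm ss}_{ik}}\Phi(bx),\qquad R_i\Phi(z)=\int_{Y_{i+1,\mathbb A}}\Phi(ze_i+y)\,dy ,$$
$$M_i(\Phi,b)=\sum_{\xi\in k^\times}\int_{Y_{i+1,\mathbb A}}\Phi(b(\xi e_i+y))\,dy=\mu^{(i+1)(d-i)}\sum_{\xi\in k^\times}R_i\Phi(\chi_i(b)\xi).$$
Thus $M_i$ arises from $\Theta_i$ on replacing all the sums but the first by integrals. It does not depend on $u$.

**Proposition (2.3)** *For $r>0$, $\mu\ge1$ and $\lambda>0$,*
$$\Theta_i(\Phi_\lambda,b)-M_i(\Phi_\lambda,b)\ll(\lambda\mu)^{-r}.$$

*Proof.* The difference is zero for $i=d$, so let $i<d$. Let $h$ be the matrix of $\underline\lambda b$ on $Y_{i+1}$, and let $\Psi(z,\cdot)$ be the Fourier transform of $y\mapsto\Phi(ze_i+y)$ on $Y_{i+1,\mathbb A}\cong\mathbb A^{d-i}$. Apply Poisson summation to $(x_{i+1},\dots,x_d)$. The zero frequency gives $M_i$, so the difference is at most
$$|\det h|^{-1}\sum_{\xi\in k^\times}\ \sum_{\zeta\in k^{d-i}\setminus\{0\}}\bigl|\Psi(\underline\lambda\chi_i(b)\xi,\ {}^th^{-1}\zeta)\bigr| .$$
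The matrix ${}^th^{-1}$ is triangular, and its diagonal entries have absolute values $X_j\ge\mu^2X_i$ for $j>i$. Majorize $\Psi$ by a product and apply (2.1)(2) to each of the two sums. This gives the bound
$$\lambda^{-(d-i)}\mu^{(i+1)(d-i)}\,X_i^{a}\,(\mu^2X_i)^{-c}\qquad(a\ge1,\ c\ge d).$$
For $a=c+r-(d-i)$ it equals $\lambda^{-r}\mu^{C-2c}$, with $C$ independent of $c$. Take $c$ large. $\square$

The next lemma is all that is needed to control the middle stratum for $\mu\le1$.

**Lemma (2.4)** *Let $d$ be even. If $x\in Y^{\rm ss}_{d_1k}$ and $w(b,x)>0$, then $\|bx\|\gg\mu^{-2}$.*

*Proof.* Replacing $(b,x)$ by $(bn,n^{-1}x)$ for a suitable $n\in N_k$, we may assume $x_{d_1+1}=0$. Put $y=bx=n(u_0)t^0x$. Then $y_{d_1}\in\mathbb A^1$ and $y_{d_1+1}=d_1u_0y_{d_1}$.

If $x=x_{d_1}e_{d_1}$, then $\|y\|\gg\alpha(u_0)^{-1}\ge\mu^{-2}$ by (1.6). Otherwise let $j\ge2$ be the least index with $x_{d_1+j}\ne0$. Then $y_{d_1+j}=\binom{d_1}{j}u_0^jy_{d_1}+\chi_{d_1+j}(b)x_{d_1+j}$, and hence
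$$y_{d_1}^{j-1}y_{d_1+j}-\binom{d_1}{j}\Bigl(\frac{y_{d_1+1}}{d_1}\Bigr)^j=y_{d_1}^{j-1}\chi_{d_1+j}(b)\,x_{d_1+j}.$$
The right side is an idele of absolute value $\mu^{-2j}$. The left side is homogeneous of degree $j$ in $y$. So $\mu^{-2j}\ll\|y\|^j$. $\square$

**Proposition (2.5)** *For $r\ge m$, $\mu\le1$ and $\lambda>0$,*
$$\sum_{x\in W_k\setminus\{0\}}w(b,x)|\Phi_\lambda(bx)|+\sum_{i=m}^d|M_i(\Phi_\lambda,b)|\ll(\mu/\lambda)^r .$$

*Proof.* We have $X_j\le\mu/\lambda$ for all $j\ge m$, and $\dim Y_m\le m$. So (2.1)(2) bounds the sum over $Y_{mk}\setminus\{0\}$. It also gives
$$M_i(\Phi_\lambda,b)\ll X_{i+1}\cdots X_d\,X_i^{\,r-(d-i)}\le(\mu/\lambda)^r\qquad(i\ge m).$$
This finishes the proof for odd $d$.

For even $d$ the sum over $Y^{\rm ss}_{d_1k}$ remains. Put $X=\mu^2/\lambda$, so that $X_j\le X$ for $j>d_1$. By (2.4), every $x$ which contributes satisfies $X\|\underline\lambda bx\|\gg1$. For $c\ge0$ the function $\|y\|^c\Phi(y)$ is rapidly decreasing. So (2.1)(1) bounds the sum by a constant multiple of
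$$X^c\,\lambda^{-1}(1+X)^{m-1}.$$
Take $c=r-1$ if $X\le1$, and $c=r-m$ otherwise. The result is $\ll\lambda^{-1}X^{r-1}=\lambda^{-r}\mu^{2r-2}\le(\mu/\lambda)^r$. $\square$

## §3 The unstable distributions

We now introduce the distributions which appear in the theorem. For a Schwartz–Bruhat function $\Psi$ on $\mathbb A$, Tate's zeta function is
$$\Sigma_1(\Psi,\omega_1,s)=\int_{\mathbb A^\times/k^\times}\omega_1(\tau)|\tau|^s\sum_{\xi\in k^\times}\Psi(\tau\xi)\,d^\times\tau .$$
It converges absolutely for $\operatorname{Re}(s)>1$ and continues holomorphically to $\mathbb C\setminus\{0,1\}$, with at most simple poles at $0$ and $1$ [T]. Put $\delta_i(\omega)=\delta(\omega_2\omega_1^{i-d})\delta(\omega_2\omega_1^{-i})$ and, for $m\le i\le d$,
$$\sigma_i=\frac{(i+1)(d-i)-2}{d-2i},\qquad p_i=d-i+\sigma_i .$$
Since $\sigma_d=2/d$ and $\sigma_i<0$ for $i<d$, no $\sigma_i$ equals $0$ or $1$.

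**Definition (3.1)** *With integrals in $b$ taken over $B^0_{\mathbb A}/B_k$, we set*
$$\Sigma_{S_i}(\Phi,\omega)=\frac{\delta_i(\omega)}{2i-d}\,\Sigma_1(R_i\Phi,\omega_1,\sigma_i)\qquad(m\le i\le d),$$
$$F_2(\Phi,\omega)=\int\omega(b)\sum_{i=m}^d(\Theta_i-M_i)(\Phi,b)\,db .$$
*For even $d$ we also set*
$$F_3(\Phi,\omega)=\int_{\mu\le1}\omega(b)\sum_{\substack{x\in Y^{\rm ss}_{d_1k}\\ x\text{ not split}}}\Phi(bx)\,db+\int_{\mu>1}\omega(b)(\Theta_{d_1}-M_{d_1})(\Phi,b)\,db ,$$
$$T^1_V(\Phi,\omega)=\int_{(\mathbb A^1/k^\times)^3}\int_{\mathbb A}\omega(\hat t\,)\sum_{\xi\in k^\times}\Phi(n(u_0)\hat t\,\xi e_{d_1})\log\alpha(u_0)\,du_0\,d^\times\hat t ,$$
*where $\hat t=(t,\operatorname{diag}(t_1,t_2))$. Finally, $T_V(\Phi,\omega,s)$ and $T_{V+}(\Phi,\omega,s)$ are the integrals of $\lambda^sT_V^1(\Phi_\lambda,\omega)\,d^\times\lambda$ over $\lambda>0$ and over $\lambda\ge1$.*

These are Yukie's distributions; see Remark (3.3). Let $\rho$ be what is left of $\theta$ when the main terms are removed:
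$$\rho(\Phi,b)=\theta(\Phi,b)-\sum_{i=m}^dM_i(\Phi,b)-\mathbf 1_{\mu>1}M_{d_1}(\Phi,b).$$

**Proposition (3.2)** *Let $r\ge m$ and $\lambda>0$.*

(1) $\rho(\Phi_\lambda,b)\ll\lambda^{-r}\min(\mu,\mu^{-1})^r$.

(2) *The integrals $F_2$, $F_3$, $T_V^1$ converge absolutely, and their values at $\Phi_\lambda$ are $O(\lambda^{-r})$.*

(3) *The integral $\int_{B^0_{\mathbb A}/B_k}\omega(b)\rho(\Phi,b)\,db$ equals $F_2(\Phi,\omega)$ for odd $d$, and $(F_2+F_3-\frac12T_V^1)(\Phi,\omega)$ for even $d$.*

*Proof.* Since $w=1$ for $\mu>1$, the function $\omega\rho$ is the sum of the integrand of $F_2$ and, for even $d$, of the integrand of $F_3$ and
$$\mathbf 1_{\mu\le1}\,\omega(b)\sum_{x\in W_k\text{ split}}w(b,x)\Phi(bx).$$
By (2.3) and (2.5), each of the three satisfies the bound in (1). As $r>2$, that bound is integrable against $\mu^{-2}d^\times\mu$, with integral $O(\lambda^{-r})$.

In the third function write $x=n\xi e_{d_1}$, and use the sum over $n\in N_k$ to unfold the integral to $B^0_{\mathbb A}/T_k$, with measure $d^\times t^0du_0$. Neither $\omega(t^0)$ nor $t^0e_{d_1}$ depends on $\mu$. So by (1.6) the integration in $\mu$ contributes
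$$\int_{\sqrt{\alpha(u_0)}}^1d^\times\mu=-\tfrac12\log\alpha(u_0),$$
and the integral is $-\frac12T_V^1(\Phi,\omega)$. The same computation with $|\Phi_\lambda|$ in place of $\Phi$, and without $\omega$, proves (2) for $T^1_V$. $\square$

**Remark (3.3)** This remark only translates notation and is not used in the proof. Our $R_i$ is the operator $R_{i\,i+1}$ of [Y3]. The distribution $T_V^1$ is written there as the derivative at $s_1=0$ of the integral with $\alpha^{s_1}$ in place of $\log\alpha$. The distributions $F_2$ and $F_3$ are written as finite sums of integrals, whose integrands add up to ours as follows.

Let $M_{ij}$ arise from $\Theta_i$ on replacing the sums over $x_j,\dots,x_d$ by integrals. By Poisson summation in $x_j$, the integrand of Yukie's term $\Sigma_{ij}$ is $\omega\,(M_{i,j+1}-M_{ij})$. The term $j=i+1$, which he omits, has mean zero in $u$. The sum over $i<j\le d$ telescopes to $\omega\,(\Theta_i-M_i)$, which gives $F_2$.

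For $i\ge d_1+2$, define $Q_{ij}$ in the same way from the sum over the forms $\xi e_{d_1}+x$ with $\xi\in k^\times$ and $x\in Y^{\rm ss}_{ik}$. Put $Q_i=\sum_{\xi\in k^\times}\int_{Y_{i\mathbb A}}\Phi(b(\xi e_{d_1}+y))\,dy$. The terms $\Sigma_{{\rm st},ij}$, $\Sigma_{{\rm st},i,1}$, $\Sigma_{{\rm st},i,2}$ of [Y3, (5.3), (5.4)] are the integrals over $B^0_{\mathbb A}/T_k$ of $\omega$ times
$$Q_{i,j+1}-Q_{ij},\qquad\mathbf 1_{\mu\le1}Q_{i,i+1},\qquad\mathbf 1_{\mu>1}(Q_{i,i+1}+Q_{i+1}-Q_i).$$
These add up to $\sum_iQ_{i,d+1}+\mathbf 1_{\mu>1}(Q_{d+1}-Q_{d_1+2})$. The group $N_k$ acts freely on $Y^{\rm ss}_{d_1k}$, each orbit has one point with $x_{d_1+1}=0$, and $\int_{\mathbb A}Q_{d_1+2}\,du=M_{d_1}$. Folding $u$ from $\mathbb A$ to $\mathbb A/k$ therefore gives $F_3$.

## §4 The contribution of the non-stable points

In this section we compute $I(\Phi,\omega)=J(\Phi,\omega)-J(\widehat\Phi,\omega^{-1})$. Put
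$$D(g)=\theta(\widehat\Phi,g^\iota)-\theta(\Phi,g).$$

**Proposition (4.1)** *We have $D(b)\ll\min(\mu^r,1)$ for every $r>0$, and*
$$I(\Phi,\omega)=\delta(\omega_1)\delta(\omega_2)\mathfrak V_2\bigl(\widehat\Phi(0)-\Phi(0)\bigr)+\int_{B^0_{\mathbb A}/B_k}\omega(b)D(b)\,db .$$

*Proof.* For $\mu\le1$ the bound follows from (2.5). For $\mu>1$ all weights equal $1$, so (1.3) says that
$$D(b)=\Phi(0)-\widehat\Phi(0)+\sum_{x\in V_k\setminus W_k}\bigl(\Phi(bx)-\widehat\Phi(b^\iota x)\bigr).$$
This is bounded by (2.2). By (1.2), $\omega D$ is left $K$-invariant, so it is integrable on $G^0_{\mathbb A}/B_k$. Now (1.3) and (1.7) give
$$\sum_{x\in V^{\rm s}_k}\bigl(\Phi(gx)-\widehat\Phi(g^\iota x)\bigr)=\widehat\Phi(0)-\Phi(0)+\sum_{\gamma\in G_k/B_k}D(g\gamma).$$
Multiply by $\omega(g)$, integrate over $G^0_{\mathbb A}/G_k$, and unfold. $\square$

**Proposition (4.2)** *For odd $d$,*
$$\begin{aligned}I(\Phi,\omega)={}&\delta(\omega_1)\delta(\omega_2)\mathfrak V_2\bigl(\widehat\Phi(0)-\Phi(0)\bigr)+\sum_{i=m}^d\bigl(\Sigma_{S_i}(\widehat\Phi,\omega^{-1})-\Sigma_{S_i}(\Phi,\omega)\bigr)\\&+F_2(\widehat\Phi,\omega^{-1})-F_2(\Phi,\omega).\end{aligned}$$
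*For even $d$ the same formula holds after adding to the right side*
$$\begin{aligned}&F_3(\widehat\Phi,\omega^{-1})-F_3(\Phi,\omega)+\tfrac12\bigl(T_V^1(\Phi,\omega)-T_V^1(\widehat\Phi,\omega^{-1})\bigr)\\&\qquad+\frac{\delta(\omega_1)\delta(\omega_2)}{(d_1+2)(d_1-1)}\bigl(R_{d_1}\widehat\Phi(0)-R_{d_1}\Phi(0)\bigr).\end{aligned}$$

*Proof.* All integrals in $b$ are over $B^0_{\mathbb A}/B_k$. Consider
$$L(\Phi,\omega,z)=\int\mu^{-z}\omega(b)\theta(\Phi,b)\,db,\qquad\text{where}\quad\theta=\rho+\sum_{i=m}^dM_i+\mathbf 1_{\mu>1}M_{d_1}.$$
By (3.2), $\rho$ contributes an entire function of $z$, whose value at $0$ is given by (3.2)(3). In the term $M_i$ substitute $\tau=\chi_i(b)$. Then $|\tau|=\mu^{d-2i}$ and
$$\omega(b)=\omega_1(\tau)\cdot(\omega_2\omega_1^{i-d})(t_1)\cdot(\omega_2\omega_1^{-i})(t_2).$$
For $\operatorname{Re}(z)\gg0$ we thus obtain the absolutely convergent integrals
$$\int\mu^{-z}\omega M_i\,db=\frac{\delta_i(\omega)}{2i-d}\,\Sigma_1\Bigl(R_i\Phi,\omega_1,\sigma_i+\frac z{2i-d}\Bigr)\qquad(i\ge m),$$
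$$\int_{\mu>1}\mu^{-z}\omega M_{d_1}\,db=\frac{\delta_{d_1}(\omega)A(\Phi,\omega_1)}{z-(d_1+2)(d_1-1)},$$
where
$$A(\Phi,\omega_1)=\int_{\mathbb A^1/k^\times}\omega_1(\tau)\sum_{\xi\in k^\times}R_{d_1}\Phi(\tau\xi)\,d^\times\tau .$$
So $L$ converges for $\operatorname{Re}(z)\gg0$, continues meromorphically, and is regular at $z=0$. There the term $M_i$ takes the value $\Sigma_{S_i}(\Phi,\omega)$.

By (4.1), $\int\mu^{-z}\omega D\,db$ is holomorphic for $\operatorname{Re}(z)>-2$. For $\operatorname{Re}(z)\gg0$ the substitution $b\mapsto b^\iota$ shows that it equals $L(\widehat\Phi,\omega^{-1},z)-L(\Phi,\omega,z)$. Hence
$$\int\omega D\,db=L(\widehat\Phi,\omega^{-1},0)-L(\Phi,\omega,0).$$
This gives all the stated terms except the last one for even $d$, in place of which we get
$$\frac{\delta_{d_1}(\omega)}{(d_1+2)(d_1-1)}\bigl(A(\Phi,\omega_1)-A(\widehat\Phi,\omega_1^{-1})\bigr).$$
The annihilator of $Y_{d_1+1}$ under $[\ ,\ ]$ is $Y_{d_1}$. So $R_{d_1}\widehat\Phi$ is the Fourier transform of $R_{d_1}\Phi$ for the pairing $\langle\binom d{d_1}^{-1}xy\rangle$. Poisson summation on $\mathbb A$, integrated against $\omega_1(\tau)$, gives
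$$A(\Phi,\omega_1)-A(\widehat\Phi,\omega_1^{-1})=\delta(\omega_1)\bigl(R_{d_1}\widehat\Phi(0)-R_{d_1}\Phi(0)\bigr).$$
Finally, $\delta_{d_1}(\omega)\delta(\omega_1)=\delta(\omega_1)\delta(\omega_2)$. $\square$

## §5 The main theorem

It remains to integrate (4.2) over the scalars.

**Theorem (5.1)** *Let $d\ge4$, and let $\Phi$ satisfy (1.2). Then*
$$\begin{aligned}Z(\Phi,\omega,s)={}&Z_+(\Phi,\omega,s)+Z_+(\widehat\Phi,\omega^{-1},d+1-s)\\&+\delta(\omega_1)\delta(\omega_2)\mathfrak V_2\Bigl(\frac{\widehat\Phi(0)}{s-(d+1)}-\frac{\Phi(0)}s\Bigr)\\&+\sum_{[\frac d2]<i\le d}\Bigl(\frac{\Sigma_{S_i}(\widehat\Phi,\omega^{-1})}{s-(d+1-p_i)}-\frac{\Sigma_{S_i}(\Phi,\omega)}{s-p_i}\Bigr)+E(s),\end{aligned}$$
*where the functions $Z_+$ are entire and $E(s)$ is as follows.*

(1) *For odd $d$,*
$$E(s)=\int_0^1\lambda^s\bigl(F_2(\widehat{\Phi_\lambda},\omega^{-1})-F_2(\Phi_\lambda,\omega)\bigr)d^\times\lambda ,$$
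*and this is holomorphic for $\operatorname{Re}(s)>\frac{d+1}2$.*

(2) *For even $d$,*
$$\begin{aligned}E(s)={}&\sum_{j=2,3}\int_0^1\lambda^s\bigl(F_j(\widehat{\Phi_\lambda},\omega^{-1})-F_j(\Phi_\lambda,\omega)\bigr)d^\times\lambda\\&+\frac{\delta(\omega_1)\delta(\omega_2)}{(d_1+2)(d_1-1)}\Bigl(\frac{R_{d_1}\widehat\Phi(0)}{s-1-d_1}-\frac{R_{d_1}\Phi(0)}{s-d_1}\Bigr)\\&-\frac12\bigl(T_{V+}(\Phi,\omega,s)+T_{V+}(\widehat\Phi,\omega^{-1},d+1-s)-T_V(\Phi,\omega,s)\bigr),\end{aligned}$$
*and each of the three lines is holomorphic for $\operatorname{Re}(s)>\frac d2+1$.*

*Proof.* Let $\operatorname{Re}(s)\gg0$. Since $\widehat{\Phi_\lambda}=\lambda^{-(d+1)}(\widehat\Phi)_{1/\lambda}$,
$$Z(\Phi,\omega,s)=Z_+(\Phi,\omega,s)+Z_+(\widehat\Phi,\omega^{-1},d+1-s)+\int_0^1\lambda^sI(\Phi_\lambda,\omega)\,d^\times\lambda .$$
Insert (4.2), applied to $\Phi_\lambda$. The distributions $\Phi(0)$, $\Sigma_{S_i}(\Phi,\omega)$ and $R_{d_1}\Phi(0)$ are multiplied by $\lambda^{-p}$ when $\Phi$ is replaced by $\Phi_\lambda$, with $p=0$, $p_i$ and $d_1$ respectively. The corresponding distributions of $\widehat\Phi$ are multiplied by $\lambda^{-(d+1-p)}$. As $\int_0^1\lambda^{s-p}d^\times\lambda=1/(s-p)$, this yields the rational terms.

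The two terms $T_V^1$ integrate to $T_V(\Phi,\omega,s)-T_{V+}(\Phi,\omega,s)$ and $T_{V+}(\widehat\Phi,\omega^{-1},d+1-s)$. The formula follows.

Let $F$ be any of $F_2$, $F_3$, $T_V^1$. By (3.2)(2), $F(\Phi_\lambda,\omega)\ll\lambda^{-r}$ and $F(\widehat{\Phi_\lambda},\omega^{-1})\ll\lambda^{r-d-1}$ for all $\lambda>0$ and all $r\ge m$. Taking $r$ large shows that the functions $T_{V+}$ and the integrals involving $\widehat{\Phi_\lambda}$ are entire. Taking $r=m$ shows that $\int_0^1\lambda^sF(\Phi_\lambda,\omega)\,d^\times\lambda$ is holomorphic for $\operatorname{Re}(s)>m$. The poles $d_1$ and $d_1+1$ lie outside this half plane, and $m$ is $\frac{d+1}2$ for odd $d$ and $\frac d2+1$ for even $d$. $\square$

This contains Theorem (6.12) of [Y3]. The numerator over $s-d_1$ is printed there with $\widehat\Phi$ in place of $\Phi$. That is a misprint, as formula (6.10) of the same paper confirms.

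With $l=d-i$ we have $p_i=-\frac{(l+2)(l-1)}{d-2l}\le\frac2d$. So in the half plane $\operatorname{Re}(s)>[\frac d2]+1$ the zeta function has at most simple poles, at the points
$$s=d+1+\frac{(l+2)(l-1)}{d-2l}\qquad(0\le l<\tfrac d2).$$
In low degrees this gives the following.

| $d$ | half plane | possible poles |
|---|---|---|
| $4$ | $\operatorname{Re}(s)>3$ | $\frac92,\ 5$ |
| $5$ | $\operatorname{Re}(s)>3$ | $\frac{28}5,\ 6,\ 10$ |
| $6$ | $\operatorname{Re}(s)>4$ | $\frac{20}3,\ 7,\ 9$ |
| $7$ | $\operatorname{Re}(s)>4$ | $\frac{54}7,\ 8,\ \frac{28}3,\ 18$ |

## References

[G] R. Godement, Domaines fondamentaux des groupes arithmétiques, Séminaire Bourbaki 1962/63, exposé 257.

[K] T. Kogiso, Simple calculation of the residues of the adelic zeta function associated with the space of binary cubic forms, *J. Number Theory* 51 (1995), 233–248.

[L] J. Levy, A truncated integral of the Poisson summation formula, *Canad. J. Math.* 53 (2001), 122–160.

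[LT] E. H. Lee and R. Takloo-Bighash, Automorphic form twisted Shintani zeta functions over number fields II: Eisenstein series, arXiv:2611.36525.

[S] T. Shintani, On Dirichlet series whose coefficients are class numbers of integral binary cubic forms, *J. Math. Soc. Japan* 24 (1972), 132–188.

[SS] M. Sato and T. Shintani, On zeta functions associated with prehomogeneous vector spaces, *Ann. of Math.* 100 (1974), 131–170.

[ST] A. Shankar and T. Taniguchi, Secondary terms in the first moment of $|\mathrm{Sel}_2(E)|$, arXiv:2412.00995.

[T] J. Tate, Fourier analysis in number fields and Hecke's zeta-functions, in *Algebraic Number Theory* (J. W. S. Cassels and A. Fröhlich, eds.), Academic Press, 1967, 305–347.

[W] D. J. Wright, The adelic zeta function associated to the space of binary cubic forms, part I: Global theory, *Math. Ann.* 270 (1985), 503–534.

[Y1] A. Yukie, On the Shintani zeta function for the space of binary quadratic forms, *Math. Ann.* 292 (1992), 355–374.

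[Y2] A. Yukie, *Shintani zeta functions*, London Math. Soc. Lecture Note Series 183, Cambridge University Press, 1993.

[Y3] A. Yukie, On Shintani zeta functions for GL(2), arXiv:math/9506220.

[Z] D. Zagier, The Rankin–Selberg method for automorphic functions which are not of rapid decay, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 28 (1981), 415–437.
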